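\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Clustering of large deviations under long memory:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Samorodnitsky showed that, in a long memory moving
average with light-tailed noise, the rescaled length of a run of large
deviation events converges to a hitting time of a fractional Brownian
motion with drift. We derive their theorem from one formula for a
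conditional moment generating function. The proof does not need their
assumptions that the noise has a smooth density, that its first moments
are Gaussian, or that the coefficients are eventually monotone.
\end{abstract}

\noindent{\it AMS subject classification:} 60F10.

\noindent{\it Keywords:} large deviations, clustering, moving average,
long memory, exponential tilting.

\section{Introduction}\label{sec:intro}

Let $(Z_k:k\in\bbz)$ be i.i.d.\ copies of a random variable $Z$ with
\begin{equation}\label{e:noise}
\EE Z=0,\qquad \sigma_Z^2=\EE Z^2>0,\qquad
\EE e^{uZ}<\infty\ \text{ for all } u\in\bbr.
\end{equation}
Square summable coefficients $(a_i)$ then define a stationary moving
average
\[
X_n=\sum_{i=0}^\infty a_iZ_{n-i},\qquad n\ge0.
\]
For a level $\vep>0$, introduce the window sums and their large
deviation events,
\[
S_n(j)=\sum_{i=j}^{j+n-1}X_i,\qquad
E_j=E_j(n,\vep)=\{S_n(j)\ge n\vep\},\qquad j\ge0.
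\]
The question is how far the window can be moved, once $E_0$ has
occurred, before the deviation ends. That is, we want the conditional
law, given $E_0$, of
\[
I_n(\vep)=\inf\{j\ge1:\,S_n(j)<n\vep\},
\]
which is a.s.\ finite by the ergodic theorem.

The clusters formed by the events $(E_j)$ were described in
\cite{cs:short} for summable coefficients, and in
\cite{ws:short,ws:long} for heavy-tailed noise. Our subject is the
light-tailed long memory case, treated in \cite{cs:long}. The main
theorem there says that $I_n(\vep)$ is of the order of a power of $n$,
and identifies the weak limit. Its proof, the only one we know of, takes
eleven lemmas. These include expansions of tilted densities and their
derivatives, sharp estimates of the conditional covariances of the noise
variables, and a construction of the limit from four Brownian motions.

We replace these steps by two observations. First, the conditional
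moment generating function of any linear form in the noise can be
computed under an exponentially tilted measure, under which the noise
variables are still independent. One application of the Berry--Esseen
inequality then gives both the finite-dimensional limits and tightness.
Second, moving the window only shifts the coefficients of the window
sum. This yields an exact identity for the drift caused by the
conditioning.

Tilting followed by a normal approximation is the classical method of
\cite{cramer} and \cite{bahadur:rao}; see \cite{bsx} for its use with
long memory. It also appears in Lemmas 2 and 4 of \cite{cs:long}, and
our basic tilt $\theta_n$ is the one chosen there. What we add is a
perturbation of that tilt in the direction of the linear form under
study. The limiting process goes back to the work of \cite{pickands} on
Gaussian extremes, and \cite{cpc} use it to obtain the length of a high
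Gaussian excursion. The link between stationarity and a drift equal to
minus half the variance is familiar from Brown--Resnick processes; see
\cite{ksh}.

Section \ref{sec:main} contains the theorem, three lemmas and the proof.
The textbook facts on which we rely are stated in Section
\ref{sec:facts}. No result of \cite{cs:long} is used.

\section{The assumptions, the theorem and its proof}\label{sec:main}

Apart from \eqref{e:noise}, we assume only that
\begin{equation}\label{e:power}
a_n\sim n^{-\alpha}\ \text{ as } n\to\infty,\ \text{ for some }
1/2<\alpha<1.
\end{equation}

\begin{remark}
Theorem 2.1 of \cite{cs:long} has three further hypotheses: $(a_n)$ is
eventually monotone; the integral $\int t^2|\EE e^{(it+\theta)Z}|\,dt$
is bounded for $\theta$ near zero; and the moments of $Z$ up to the
order $[(1+2\alpha)/(2-2\alpha)]$ are those of a normal law. We use none
of them.
\end{remark}

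The constants in the theorem are
\[
H=\frac32-\alpha,\qquad \beta=\frac{4-4\alpha}{3-2\alpha},\qquad
C_\alpha=\frac{{\rm B}(1-\alpha,2\alpha-1)}{(1-\alpha)(3-2\alpha)},
\]
where ${\rm B}$ is the Beta function. Note that $1/2<H<1$, $0<\beta<1$
and $\beta H=2-2\alpha$. Let $B_H$ be a standard fractional Brownian
motion, that is, a continuous centred Gaussian process with $B_H(0)=0$
and $\EE(B_H(t)-B_H(s))^2=|t-s|^{2H}$. Let $T_0$ be an independent
standard exponential random variable, and set
\begin{equation}\label{e:tau}
\tau_\vep=\inf\bigl\{t\ge0:\ \sigma_ZB_H(t)\le(2C_\alpha)^{-1/2}\vep
t^{2H}-(C_\alpha/2)^{1/2}\sigma_Z^2\vep^{-1}T_0\bigr\}.
\end{equation}

\begin{theorem}\label{t:main}
Under \eqref{e:noise} and \eqref{e:power}, for every $\vep>0$ we have
$0<\tau_\vep<\infty$ a.s., and
\[
\PP\bigl(n^{-\beta}I_n(\vep)\in\cdot\,\big|\,E_0(n,\vep)\bigr)
\Rightarrow\PP(\tau_\vep\in\cdot),\qquad n\to\infty.
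\]
\end{theorem}

\begin{remark}\label{rk:scale}
Replacing $(Z,\vep)$ by $(\lambda Z,\lambda\vep)$, $\lambda>0$, changes
neither the events $E_j$ nor the time \eqref{e:tau}. In the arXiv
version of \cite{cs:long}, $\tau_\vep$ is printed without the factor
$\sigma_Z$ in front of $B_H$. The two formulas agree when $\sigma_Z=1$,
but in general the factor is needed. Without it the law of the hitting
time would depend on $\lambda$: for every $t>0$, the mass of $[0,t]$
would have lower limit at least $1/2$ as $\lambda\to0$. The omission is
only a slip, as the factor is present in that paper until the last steps
of the proof of its Lemma 11.
\end{remark}

By this scale invariance {\it we assume from now on that $\sigma_Z=1$}.
We fix $\vep$, and write $K$ for finite positive constants that do not
depend on $n$ and may change from line to line. Unless stated otherwise,
limits are taken as $n\to\infty$.

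The first lemma concerns the unconditional variances
\[
\sigma_n^2=\Var S_n(0),\qquad V_n(j)=\Var\bigl(S_n(j)-S_n(0)\bigr).
\]
Its first claim is well known.

\begin{lemma}\label{l:var}
We have $\sigma_n^2\sim C_\alpha n^{2H}$, and $V_n(j)\le Kj^{2H}$ for all
$n$ and $j$. If $N\to\infty$ and $N=o(n)$, then
\[
\max_{0\le j\le N}\bigl|V_n(j)-2C_\alpha j^{2H}\bigr|=o(N^{2H}).
\]
\end{lemma}

\begin{proof}
Since $|a_i|\le K(i+1)^{-\alpha}$, dominated convergence gives, as
$h\to\infty$,
\[
R_h:=\Cov(X_0,X_h)=h\int_0^\infty a_{[hy]}\,a_{[hy]+h}\,dy
\sim h^{1-2\alpha}\int_0^\infty y^{-\alpha}(1+y)^{-\alpha}\,dy.
\]
The last integral equals ${\rm B}(1-\alpha,2\alpha-1)$. Hence
\[
\sigma_n^2=\sum_{|h|<n}(n-|h|)R_{|h|}
\sim2{\rm B}(1-\alpha,2\alpha-1)\,n^{2H}\int_0^1(1-y)y^{1-2\alpha}\,dy
=C_\alpha n^{2H}.
\]
Next, $S_n(j)-S_n(0)=S_j(n)-S_j(0)$, so that
\[
V_n(j)=2\sigma_j^2-2\Cov\bigl(S_j(n),S_j(0)\bigr)\le4\sigma_j^2\le Kj^{2H}.
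\]
For $j\le N\le n/2$ the covariance is a sum of $j^2$ terms $R_h$ with
$h\ge n/2$. Its absolute value is therefore at most
$KN^2n^{1-2\alpha}=KN^{2H}(N/n)^{2\alpha-1}=o(N^{2H})$. Finally,
$\max_{j\le N}|\sigma_j^2-C_\alpha j^{2H}|=o(N^{2H})$ by the first claim.
\end{proof}

We now choose the tilt. Let $\varphi(u)=\log\EE e^{uZ}$. This function
is smooth, $\varphi''>0$, $\varphi(0)=\varphi'(0)=0$ and
$\varphi''(0)=1$. On bounded sets, then, $|\varphi(u)|\le Ku^2$ and
$|\varphi'(u)|\le K|u|$, which makes all the nonrandom series below
absolutely convergent. Denote by $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ the norm and the inner product of
$\ell^2=\ell^2(\bbz)$, and by $\|\cdot\|_\infty$ the supremum norm. With
$a_i=0$ for $i<0$,
\begin{equation}\label{e:b}
S_n(j)=\sum_{k\in\bbz}b_{k-j}Z_k,\qquad\text{where }\
b_k=\sum_{i=0}^{n-1}a_{i-k}.
\end{equation}
We suppress the dependence on $n$ of $b$ and of most objects built from
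it.

\begin{lemma}\label{l:tilt}
For large $n$ there is $\theta_n>0$ such that
\begin{equation}\label{e:theta}
\sum_kb_k\varphi'(\theta_nb_k)=n\vep,\qquad
\theta_n\sim\vep C_\alpha^{-1}n^{-\beta H}.
\end{equation}
The sequence $w=\theta_nb$ satisfies $\|w\|_\infty\to0$ and
$\|w\|\to\infty$.
\end{lemma}

\begin{proof}
We have $\|b\|=\sigma_n$ and
$\|b\|_\infty\le K\sum_{i=1}^ni^{-\alpha}\le Kn^{1-\alpha}$. Put
$\zeta_n=n\vep/\sigma_n^2\sim\vep C_\alpha^{-1}n^{2\alpha-2}$. Then
$\zeta_n\|b\|_\infty\to0$. As $\varphi'(u)\sim u$ at the origin, the
continuous function $g(\theta)=\sum_kb_k\varphi'(\theta b_k)$ satisfies
$g(\theta)=(1+o(1))\theta\sigma_n^2$ uniformly on $[0,2\zeta_n]$. For
large $n$ it therefore takes the value $n\vep$ at some $\theta_n$ in
this interval, and $\theta_n\sim\zeta_n$. It follows that
$\|w\|_\infty\to0$ and $\|w\|\sim n\vep/\sigma_n\to\infty$.
\end{proof}

For $c\in\ell^2$ define
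\begin{align*}
Y(c)&=\sum_kc_k\bigl(Z_k-\varphi'(w_k)\bigr),\\
D(c)&=\sum_k\bigl(\varphi(w_k+c_k)-\varphi(w_k)-c_k\varphi'(w_k)\bigr).
\end{align*}
By Taylor's formula,
\begin{equation}\label{e:taylor}
D(c)=\frac12\sum_kc_k^2\,\varphi''(u_k)\quad\text{for some }\
|u_k|\le\|w\|_\infty+\|c\|_\infty.
\end{equation}
By \eqref{e:theta}, the rescaled overshoot is
\[
T:=\theta_n\bigl(S_n(0)-n\vep\bigr)=Y(w),\qquad\text{and }\
E_0=\{T\ge0\}.
\]
All that we need to know about the conditioning is in the next lemma.

\begin{lemma}\label{l:key}
For large $n$, $\PP(E_0)>0$. Moreover, the following hold.

{\rm(i)} Let $c=c^{(n)}\in\ell^2$ satisfy $\|c\|_\infty\to0$,
$\|c\|^2\to q<\infty$ and $\langle c,w\rangle=O(1)$. Then for every
$\lambda<1$,
\[
\EE\bigl(e^{\lambda T+Y(c)}\,\big|\,E_0\bigr)\to\frac{e^{q/2}}{1-\lambda}.
\]

{\rm(ii)} There are $K$ and $n_0$ such that
$\EE\bigl(Y(c)^2\,\big|\,E_0\bigr)\le K\|c\|^2$ for all $n\ge n_0$ and
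all $c\in\ell^2$.
\end{lemma}

\begin{proof}
We use the tilted measures defined in \eqref{f:tilt}. The density
$d\PP/d\PP^w$ is a constant multiple of $e^{-T}$, and
$d\PP^{w+c}/d\PP^w=e^{Y(c)-D(c)}$. Therefore, with
\[
J(c,r)=\EE^{w+c}\bigl(e^{-rT}\one(T\ge0)\bigr),\qquad r>0,
\]
we have $\PP(E_0)>0$ as soon as $J(0,1)>0$, and then
\begin{equation}\label{e:formula}
\EE\bigl(e^{\lambda T+Y(c)}\,\big|\,E_0\bigr)
=e^{D(c)}\,\frac{J(c,1-\lambda)}{J(0,1)}.
\end{equation}

Under $\PP^{w+c}$ the summands of $T=Y(w)$ are independent, and $T$ has
mean and variance
\[
m=\sum_kw_k\bigl(\varphi'(w_k+c_k)-\varphi'(w_k)\bigr),\qquad
v^2=\sum_kw_k^2\,\varphi''(w_k+c_k).
\]
Suppose that $\|w\|_\infty\le1$ and $\|c\|_\infty\le1$. All the tilts
$w_k+c_k$ then lie in $[-2,2]$, so the variances of the $Z_k$ are
bounded away from zero and their third absolute central moments are
bounded. Thus $v\ge\|w\|/K$, and the third absolute central moments of
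the summands of $T$ add up to at most $K\|w\|_\infty v^2$. By the
Berry--Esseen inequality \eqref{f:BE}, for all $y\ge0$,
\[
\Bigl|\sqrt{2\pi}\,v\,\PP^{w+c}(0\le T\le y)
-\int_0^ye^{-(z-m)^2/(2v^2)}\,dz\Bigr|\le K\|w\|_\infty.
\]
Integrating against the probability density $re^{-ry}$, $y>0$, gives
\begin{equation}\label{e:J}
\Bigl|\sqrt{2\pi}\,v\,J(c,r)
-\int_0^\infty e^{-rz}e^{-(z-m)^2/(2v^2)}\,dz\Bigr|\le K\|w\|_\infty,
\end{equation}
where $K$ depends only on the law of $Z$.

In the setting of (i) the tilts tend to zero uniformly in $k$. Since
$\varphi''(0)=1$, we get $v\sim\|w\|\to\infty$ and, by the mean value
theorem and the Cauchy--Schwarz inequality,
\[
m=\langle c,w\rangle+o(1)\,\|c\|\,\|w\|=o(v).
\]
By dominated convergence the integral in \eqref{e:J} tends to $1/r$, so
\begin{equation}\label{e:Jlim}
\sqrt{2\pi}\,\|w\|\,J(c,r)\to1/r.
\end{equation}
This covers $c=0$, so that $J(0,1)>0$ for large $n$. Since $D(c)\to q/2$
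by \eqref{e:taylor}, part (i) follows from \eqref{e:formula} and
\eqref{e:Jlim}.

For (ii) we may assume by homogeneity that $\|c\|=1$, and hence
$\|c\|_\infty\le1$. For large $n$, uniformly in such $c$, we have
$D(c)\le K$ by \eqref{e:taylor}, $J(c,1)\le K/\|w\|$ by \eqref{e:J}, and
$J(0,1)\ge1/(K\|w\|)$ by \eqref{e:Jlim}. So \eqref{e:formula} gives
$\EE(e^{Y(c)}\,|\,E_0)\le K$. Apply this to $c$ and to $-c$, and use the
inequality $y^2\le e^y+e^{-y}$.
\end{proof}

It remains to apply Lemma \ref{l:key} to the increments of the window
sums.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\rho=(2/C_\alpha)^{1/2}\vep$ and
\[
W(t)=T_0+\rho B_H(t)-\rho^2t^{2H}/2,\qquad t\ge0,
\]
so that $\tau_\vep=\inf\{t\ge0:W(t)\le0\}$. This time is a.s.\ positive
because $W(0)>0$, and a.s.\ finite because $\PP(W(t)>0)\to0$ as
$t\to\infty$.

Fix $x>0$, on which the constants may now depend. Put $N=[n^\beta x]$
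and $t_j=jx/N$ for $0\le j\le N$. Define $W_n:[0,x]\to\bbr$ and
$d:[0,x]\to\ell^2$ by
\[
W_n(t_j)=\theta_n\bigl(S_n(j)-n\vep\bigr),\qquad
d(t_j)=(w_{k-j}-w_k)_{k\in\bbz},
\]
and by linear interpolation between the grid points $t_j$. We will show
that, conditionally on $E_0$,
\begin{equation}\label{e:fclt}
W_n\Rightarrow W\quad\text{in } C[0,x].
\end{equation}

{\it Step 1: the size of $d$.} Clearly $d(0)=0$ and
$\|d(t)\|_\infty\le2\|w\|_\infty\to0$. By \eqref{e:b} and stationarity,
$\|d(t_j)-d(t_i)\|^2=\theta_n^2V_n(|j-i|)$, and by \eqref{e:theta},
$2C_\alpha\theta_n^2\sim\rho^2(x/N)^{2H}$. Since $N=o(n)$, Lemma
\ref{l:var} gives
\begin{equation}\label{e:d}
\|d(t)-d(s)\|\le K|t-s|^H,\qquad
\|d(t)-d(s)\|^2=\rho^2|t-s|^{2H}+o(1),
\end{equation}
uniformly over grid points $s,t$. Both statements extend to all
$s,t\in[0,x]$. Indeed, the first one holds within a grid cell by
linearity, because $H<1$, and then in general by the triangle
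inequality. The second one follows, since moving $t$ to the nearest grid
point changes $d(t)$ by $O(N^{-H})$ in norm.

{\it Step 2: the drift.} Let $c=d(t_j)$. Then $w+c$ is a shift of $w$,
so $\sum_k\varphi(w_k+c_k)=\sum_k\varphi(w_k)$ and $\|w+c\|^2=\|w\|^2$.
Equivalently,
\begin{equation}\label{e:shift}
\sum_kc_k\varphi'(w_k)=-D(c),\qquad \langle c,w\rangle=-\|c\|^2/2.
\end{equation}
As $W_n(t_j)=T+\sum_kc_kZ_k$, the first identity shows that
\begin{equation}\label{e:decomp}
W_n(t)=T+Y(d(t))-\mu_n(t),\qquad0\le t\le x,
\end{equation}
where $\mu_n$ interpolates linearly the values $\mu_n(t_j)=D(d(t_j))$.
By \eqref{e:taylor} and Step 1, $\mu_n(t)\to\rho^2t^{2H}/2$ uniformly on
$[0,x]$. The second identity in \eqref{e:shift} shows that
$|\langle d(t),w\rangle|\le K$ at the grid points, and hence for all
$t\in[0,x]$.

{\it Step 3: the fluctuations.} Fix $s_1,\dots,s_p\in[0,x]$ and
$\lambda_1,\dots,\lambda_p\in\bbr$, and let $c=\sum_l\lambda_ld(s_l)$.
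By Steps 1 and 2, $\|c\|_\infty\to0$ and $\langle c,w\rangle=O(1)$.
Polarization in \eqref{e:d} gives
$\langle d(s),d(t)\rangle\to\rho^2\Cov(B_H(s),B_H(t))$, so that
$\|c\|^2\to\Var\bigl(\rho\sum_l\lambda_lB_H(s_l)\bigr)$. By Lemma
\ref{l:key}(i), for all $\lambda<1$,
\[
\EE\Bigl(e^{\lambda T+\sum_l\lambda_lY(d(s_l))}\,\Big|\,E_0\Bigr)
\to\EE\,e^{\lambda T_0+\rho\sum_l\lambda_lB_H(s_l)}.
\]
Thus, conditionally on $E_0$, the pair $(T,Y(d(\cdot)))$ converges to
$(T_0,\rho B_H)$ in finite-dimensional distributions. By Lemma
\ref{l:key}(ii) and \eqref{e:d}, for large $n$,
\[
\EE\Bigl(\bigl(Y(d(t))-Y(d(s))\bigr)^2\,\Big|\,E_0\Bigr)\le K|t-s|^{2H},
\qquad s,t\in[0,x].
\]
Since $2H>1$, the tightness criterion \eqref{f:tight} applies, and the
pair converges weakly in $\bbr\times C[0,x]$. Together with
\eqref{e:decomp} this proves \eqref{e:fclt}.

{\it Step 4: the hitting time.} On $E_0$, the inequality
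$I_n(\vep)>n^\beta x$ holds exactly when $W_n(t_j)\ge0$ for all
$0\le j\le N$, that is, when $\min_{[0,x]}W_n\ge0$. The minimum is a
continuous functional on $C[0,x]$. The law of $\min_{[0,x]}W$ has no
atoms, because this random variable is the sum of $T_0$ and a random
variable independent of $T_0$. So \eqref{e:fclt} yields
\[
\PP\bigl(n^{-\beta}I_n(\vep)>x\,\big|\,E_0\bigr)\to
\PP\Bigl(\min_{[0,x]}W>0\Bigr)=\PP(\tau_\vep>x).
\]
Since $x>0$ was arbitrary, the theorem follows.
\end{proof}

\section{Some standard facts}\label{sec:facts}

Here are the four general facts used above, in the form in which we
applied them.

\medskip

{\it Exponential tilting.} Assume \eqref{e:noise} and let $c\in\ell^2$.
The series $\sum_kc_kZ_k$ converges a.s., and
\begin{equation}\label{f:tilt}
\frac{d\PP^c}{d\PP}=\exp\Bigl(\sum_kc_kZ_k-\sum_k\varphi(c_k)\Bigr)
\end{equation}
defines a probability measure, whose expectation we denote by $\EE^c$.
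Under $\PP^c$ the $Z_k$ are independent, and $Z_k$ has the law
$e^{c_kz-\varphi(c_k)}\PP(Z\in dz)$, with mean $\varphi'(c_k)$ and
variance $\varphi''(c_k)$. To see this, note that
$M_l=\prod_{|k|\le l}e^{c_kZ_k-\varphi(c_k)}$ is a mean one martingale
with $\EE M_l^2\le\exp\sum_k\varphi(2c_k)<\infty$. It converges in $L^1$
to the right hand side of \eqref{f:tilt}, so $\PP^c$ has the product
density $M_l$ on $\sigma(Z_k:|k|\le l)$.

\medskip

{\it The Berry--Esseen inequality.} Let $(\xi_k)$ be independent centred
random variables with $v^2=\sum_k\EE\xi_k^2\in(0,\infty)$, and let $G$
be standard normal. There is a universal constant $C$ such that for
every interval $A$,
\begin{equation}\label{f:BE}
\Bigl|\PP\Bigl(\sum_k\xi_k\in A\Bigr)-\PP(vG\in A)\Bigr|
\le Cv^{-3}\sum_k\EE|\xi_k|^3.
\end{equation}
For finite sums see Section XVI.5 of \cite{feller}. The bound passes to
infinite series because the partial sums converge in law and the normal
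distribution function is continuous.

\medskip

{\it Moment generating functions.} Suppose that the moment generating
functions of random vectors $U_n$ converge, in a neighbourhood of the
origin, to that of a random vector $U$, and that the latter is finite
there. Then $U_n\Rightarrow U$. This is the continuity theorem of
\cite{curtiss} combined with the Cram\'er--Wold device.

\medskip

{\it Tightness.} Let $U_n$ be continuous processes on $[0,x]$ with
$U_n(0)=0$. If for some $\gamma>1$ and $K<\infty$,
\begin{equation}\label{f:tight}
\EE\bigl(U_n(t)-U_n(s)\bigr)^2\le K|t-s|^\gamma\quad\text{for all }n,s,t,
\end{equation}
then their laws are tight on $C[0,x]$; see Theorem 12.3 of
\cite{billingsley}.

\end{document}
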